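\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BA}{\mathbf{BA}(M,N)}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Schmidt's Game, Badly Approximable Matrices and Successive Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Fishman's theorem that the badly
approximable $M\times N$ matrices form a winning set for Schmidt's game on the
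compact support of any absolutely friendly measure on $\R^{MN}$. Each ball of
the game determines a lattice. Player White takes the $M$ shortest independent
vectors of this lattice and moves away from the zeros of one $M\times M$
determinant formed from them. This move preserves a lower bound on the first
successive minimum and an upper bound on the last one, and the theorem follows.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

In 1969 W.~M.~Schmidt \cite{S2} showed that the set $\BA$ of badly approximable
$M\times N$ matrices is winning for the game he had introduced in \cite{S1}.
Badly approximable vectors on fractals were later studied in \cite{KW1},
\cite{KTV} and \cite{F1}, and L.~Fishman \cite{F2} treated matrices of every
size by proving that $\BA$ is winning on the support of an absolutely friendly
measure. This is Theorem \ref{main} below. Our purpose is to give it a simpler
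proof.

The proofs we know of follow two routes. The first is Schmidt's, which is taken
in \cite{F2}, and by Broderick, Fishman and Simmons \cite{BFS} for the
hyperplane game. It alternates between a system of linear forms and its
transpose along two interlaced sequences of scales. It rests on a delicate
induction that compares the vectors of minors of consecutive orders, and their
variation, on shrinking balls. For this, \cite{F2} quotes four lemmas from
\cite{S2} and an estimate from \cite{KLW} for the measure of sublevel sets of
polynomials. The second route is the recent one of C.~Wu \cite{W}, which
settles the much harder problem with weights. Building on \cite{BNY}, it uses
the Cantor potential game, quantitative non-divergence, and estimates in all
exterior powers for a two-parameter family of diagonal trajectories.

None of these tools is needed here. Two observations replace them.

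\begin{enumerate}
\item Attach to each of Black's balls a lattice in $\R^{M+N}$ with successive
minima $\lambda_1\le\dots\le\lambda_{M+N}$. The pair of inequalities
\[
\lambda_1\ge\epsilon^{N},\qquad \lambda_{M+N}\le\epsilon^{-M}
\]
survives a round of the game if that round does not shrink the span $V$ of the
first $M$ minima and contracts the quotient by $V$ (Lemma \ref{lattice}). So
there is a single induction, on the number of the round, and the transposed
system never appears.

\item White can achieve both effects by keeping one determinant away from zero
(Lemma \ref{move}). If an orthonormal basis of $V$ is chosen \emph{after}
Black's ball has been rescaled to the unit ball, this determinant is a
polynomial with bounded coefficients, one of which is bounded below. It then
suffices to bound the determinant below by a constant, and no comparison
between vectors of minors is required.
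\end{enumerate}

The proof of Theorem \ref{main} quotes nothing beyond linear algebra and
Taylor's formula. Section \ref{applications} recalls two known consequences.

\subsection*{Sources of the ideas}

Confining the dangerous integer points to a subspace of the right dimension, and
then making a determinant large by way of its derivatives, is the plan of
Schmidt \cite{S2}; his proof and its adaptations \cite{F2,BFS} are the closest
earlier work. The translation into lattices is due to Dani \cite{D}. Following a
game through the associated lattices is an established technique. See \cite{ET};
\cite{KW2}, where the player also chooses a ball on which certain polynomials
are bounded below; and \cite{DFSU}, where all the successive minima are tracked.
Lemma \ref{lattice} takes over the role of Lemmas 1 and 2 of \cite{S2}. It is in
the spirit of the height function inequalities of \cite{EMM}, and inequalities of
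that kind were used to win games on curves in \cite{Kh}. Lemma \ref{avoid} is
known \cite{F1,BFKRW}. Step 2 in the proof of Lemma \ref{move} is a weak,
measure-free substitute for \cite[Proposition 7.3]{KLW}; a similar passage from
hyperplanes to algebraic sets is made in \cite{FKMS}. What we add is the
invariant in the first observation and the resulting one-round argument.

\section{Definitions and statement of the main theorem}

\subsection{Linear forms}

Fix $M,N\ge1$ and put $H=MN$, $L=M+N$. We identify real $M\times N$ matrices
with points of $\R^H$. The Euclidean norm is written $|\cdot|$, so that
$|A\q|\le|A|\,|\q|$, and the operator norm is written $\|\cdot\|$. A matrix $A$
belongs to $\BA$ if there is $c>0$ such that
\begin{equation}\label{bad}
|\p+A\q|\ge c\,|\q|^{-N/M}
\qquad\text{for all }\p\in\Z^M,\ \q\in\Z^N\setminus\{0\}.
\end{equation}
Using the supremum norm instead only changes $c$.

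\subsection{Schmidt's game}

Let $\K\subset\R^H$ be closed and let $0<\alpha,\beta<1$. All balls $B(A,r)$ are
closed Euclidean balls in $\R^H$, and such a ball is \emph{centered on} $\K$ if
$A\in\K$. Players Black and White alternately choose balls centered on $\K$,
\[
U(0)\supset W(0)\supset U(1)\supset W(1)\supset\cdots .
\]
Black's first ball $U(0)$ is arbitrary. The radius of White's ball $W(k)$ is
$\alpha$ times that of $U(k)$, and the radius of Black's ball $U(k+1)$ is
$\beta$ times that of $W(k)$. The balls shrink to a point of $\K$. A set $S$ is
\emph{winning on} $\K$ if there is an $\alpha$ such that, for every $\beta$,
White can force this point to lie in $S$.

\subsection{Absolutely friendly measures}

For an affine hyperplane $\cP\subset\R^H$, let $\cP^{(t)}$ be the set of points
at distance less than $t$ from $\cP$.

\begin{defn}\label{friendly}
A finite Borel measure $\tau$ on $\R^H$ is \emph{absolutely friendly} if there
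are positive constants $\rho_0,C,D,a$ such that, whenever $A\in\supp\tau$ and
$0<t\le r\le\rho_0$,
\begin{itemize}
\item[(i)] $\tau\big(B(A,r)\cap\cP^{(t)}\big)<C\,(t/r)^a\,\tau\big(B(A,r)\big)$
for every affine hyperplane $\cP$;
\item[(ii)] $\tau\big(B(A,r/2)\big)>D\,\tau\big(B(A,r)\big)$.
\end{itemize}
\end{defn}

The measure enters the proof only through the next lemma.

\begin{lemma}\label{avoid}
Let $\tau$ be absolutely friendly and $\K=\supp\tau$. There is
$0<\delta\le\frac14$ with the following property. For every affine hyperplane
$\cP$, every ball of radius $r\le\rho_0$ centered on $\K$ contains a ball of
radius $\delta r$ that is centered on $\K$ and disjoint from $\cP^{(\delta r)}$.
\end{lemma}

\begin{proof}
Choose $0<\delta\le\frac14$ with $C(4\delta)^a\le1$, and let $A$ be the center of
the given ball. By (i), the set $B(A,r/2)\setminus\cP^{(2\delta r)}$ has positive
measure, so it contains a point $A'\in\K$. Take $B(A',\delta r)$.
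\end{proof}

\subsection{Main theorem}

\begin{theorem}[Fishman \cite{F2}]\label{main}
Let $M,N\ge1$, and let $\tau$ be an absolutely friendly finite Borel measure on
$\R^{MN}$ with compact support $\K$. Then $\K\cap\BA$ is winning on $\K$.
\end{theorem}

From now on $\K$, $\rho_0$ and $\delta$ are fixed as above.

\section{Notations for lattices}

Write points of $\R^L$ as pairs $(\p,\q)\in\R^M\times\R^N$. For $A\in\R^H$ and
$r>0$ define a linear map $G(A,r)$ of determinant one by
\[
G(A,r)(\p,\q)=\big(r^{-N/L}(\p+A\q),\ r^{M/L}\q\big).
\]
The lattice attached to the ball $B(A,r)$ is $G(A,r)\Z^L$. Substitution gives
\begin{equation}\label{cocycle}
G(A+rX,\,rs)=G(X,s)\,G(A,r).
\end{equation}
If $|X|\le1$, the shears $(\p,\q)\mapsto(\p\pm X\q,\q)$ have norm at most $2$.
Hence
\begin{equation}\label{norm}
\|G(X,s)^{\pm1}\|\le 2/s\qquad\text{for }|X|\le1,\ 0<s\le1 .
\end{equation}

Let $\Lambda\subset\R^L$ be a lattice of covolume one. For $i=1,\dots,L$ in turn,
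choose a shortest vector $\bv_i$ of $\Lambda$ outside
$\spn(\bv_1,\dots,\bv_{i-1})$, breaking ties by any fixed rule. The lengths
$\lambda_i=|\bv_i|$ are the \emph{successive minima} of $\Lambda$. They are
nondecreasing, $\lambda_1$ is the least length of a nonzero vector of $\Lambda$,
and $\lambda_L\le t$ if and only if $\Lambda$ contains $L$ independent vectors of
length at most $t$. Put
\[
V(\Lambda)=\spn(\bv_1,\dots,\bv_M).
\]

We use Minkowski's classical inequalities
\begin{equation}\label{minkowski}
1\le\lambda_1\lambda_2\cdots\lambda_L\le\kappa,
\end{equation}
where $1/\kappa$ is the volume of a ball of radius $\frac12$ in $\R^L$. For
completeness we recall the standard proof. On the left,
$\prod|\bv_i|\ge|\det(\bv_1,\dots,\bv_L)|\ge1$. On the right, let $E$ be the
linear map that divides the $i$th Gram--Schmidt vector of $\bv_1,\dots,\bv_L$ by
$\lambda_i$. If $0\ne\z\in\Lambda$ and $i$ is least with
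$\z\in\spn(\bv_1,\dots,\bv_i)$, then $|E\z|\ge|\z|/\lambda_i\ge1$. So the open
balls of radius $\frac12$ about the points of $E\Lambda$ are disjoint, and
$1/\kappa$ is at most the covolume $1/(\lambda_1\cdots\lambda_L)$ of $E\Lambda$.

\section{Proof of the theorem}

We first state the lemma that provides White's move and deduce the theorem from
it. The lemma itself is proved in subsection \ref{moveproof}.

\subsection{Proof of Theorem \ref{main} assuming Lemma \ref{move}}

\subsubsection{Statement of the main lemma}

\begin{defn}
A map $g\in\mathrm{SL}_L(\R)$ is \emph{adapted} to a subspace $V\subset\R^L$ if
\begin{align}
|g\bv|&\ge|\bv| &&\text{for all }\bv\in V,\label{expand}\\
\dist(g\z,gV)&\le\tfrac12|\z| &&\text{for all }\z\in\R^L.\label{contract}
\end{align}
\end{defn}

\begin{lemma}\label{move}
There is $\alpha=\alpha(M,N,\delta)\in(0,1)$ with the following property. Let
$U=B(A,r)$ be centered on $\K$ with $r\le\rho_0$, and let $V\subset\R^L$ be a
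subspace of dimension $M$. Then $U$ contains a ball $W$ of radius $\alpha r$,
centered on $\K$, such that $G(X,s)$ is adapted to $V$ whenever $A+rX\in W$ and
$0<s\le\alpha$.
\end{lemma}

\subsubsection{A geometric lemma}

Call a lattice of covolume one \emph{$\epsilon$-balanced} if
$\lambda_1\ge\epsilon^N$ and $\lambda_L\le\epsilon^{-M}$.

\begin{lemma}\label{lattice}
Let $R\ge1$ and $0<\epsilon\le1/(\kappa MR)$. If $\Lambda$ is
$\epsilon$-balanced, $g$ is adapted to $V(\Lambda)$, and $\|g^{\pm1}\|\le R$,
then $g\Lambda$ is $\epsilon$-balanced.
\end{lemma}

\begin{proof}
Let $\bv_i$, $\lambda_i$ and $V=V(\Lambda)$ refer to $\Lambda$. By
\eqref{minkowski},
\[
1\le\lambda_{M+1}^{M+1}\,\epsilon^{-M(N-1)}
\qquad\text{and}\qquad
\epsilon^{N(M-1)}\,\lambda_M^{N+1}\le\kappa .
\]
Since $\epsilon\le1\le\kappa$, it follows that
\begin{equation}\label{middle}
\lambda_{M+1}\ge\epsilon^{N-1}
\qquad\text{and}\qquad
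\lambda_M\le\kappa\,\epsilon^{1-M}.
\end{equation}
Each of these bounds has a spare factor of $\epsilon$, which will absorb $R$.

\smallskip
\noindent\emph{The first minimum.} Let $0\ne\z\in\Lambda$. If $\z\in V$, then
$|g\z|\ge|\z|\ge\epsilon^N$ by \eqref{expand}. If $\z\notin V$, then
$|\z|\ge\lambda_{M+1}$, so $|g\z|\ge\epsilon^{N-1}/R\ge\epsilon^N$ by
\eqref{middle}.

\smallskip
\noindent\emph{The last minimum.} For $i\le M$, \eqref{middle} gives
$|g\bv_i|\le R\kappa\epsilon^{1-M}\le\epsilon^{-M}/M$. For each $j>M$,
\eqref{contract} gives real numbers $t_1,\dots,t_M$ with
\[
\Big|g\bv_j-\sum_{i=1}^M t_i\,g\bv_i\Big|\le\tfrac12\epsilon^{-M}.
\]
Rounding each $t_i$ to a nearest integer moves this vector by at most
$\frac12\epsilon^{-M}$, and yields a vector of $g\Lambda$ in $g\bv_j+gV$ of
length at most $\epsilon^{-M}$. These $N$ vectors and $g\bv_1,\dots,g\bv_M$ are
$L$ independent vectors of $g\Lambda$ of length at most $\epsilon^{-M}$.
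\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

\begin{proof}
Take $\alpha$ from Lemma \ref{move}, let $0<\beta<1$, and put $s=\alpha\beta$
and $R=2/s$. White plays concentric balls until Black's radius is at most
$\rho_0$, and we number the rounds from that moment. Write $U(k)=B(A_k,r_k)$ and
$\Lambda_k=G(A_k,r_k)\Z^L$. White's strategy is:
\begin{center}
\emph{answer $U(k)$ with the ball given by Lemma \ref{move} for
$V=V(\Lambda_k)$.}
\end{center}

Fix $0<\epsilon\le1/(\kappa MR)$ so small that $\Lambda_0$ is
$\epsilon$-balanced and $\epsilon^N\le r_0^{M/L}$. Black's center $A_{k+1}$ lies
in $W(k)\subset U(k)$, so $A_{k+1}=A_k+r_kX$ with $|X|\le1$, and $g=G(X,s)$ is
adapted to $V(\Lambda_k)$. By \eqref{cocycle} and \eqref{norm}, we have
$\Lambda_{k+1}=g\Lambda_k$ and $\|g^{\pm1}\|\le R$. By Lemma \ref{lattice} and
induction, every $\Lambda_k$ is $\epsilon$-balanced.

Let $A\in\K$ be the common point of the balls, and let $\p\in\Z^M$,
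$\q\in\Z^N\setminus\{0\}$. Put $b_k=r_k^{M/L}|\q|$. Since $|A-A_k|\le r_k$, for
every $k$ we have
\[
\epsilon^N\le|G(A_k,r_k)(\p,\q)|\le r_k^{-N/L}|\p+A\q|+2b_k .
\]
Now $b_0\ge\epsilon^N$, $b_{k+1}\ge s\,b_k$ and $b_k\to0$, so some $k$ satisfies
$s\epsilon^N/4\le b_k\le\epsilon^N/4$. For this $k$,
\[
|\p+A\q|\ge\frac{\epsilon^N}{2}\,r_k^{N/L}
=\frac{\epsilon^N}{2}\Big(\frac{b_k}{|\q|}\Big)^{N/M}
\ge\frac{\epsilon^N}{2}\Big(\frac{s\epsilon^N}{4}\Big)^{N/M}|\q|^{-N/M}.
\]
This is \eqref{bad}, so $A\in\K\cap\BA$.
\end{proof}

\subsection{Proof of Lemma \ref{move}}\label{moveproof}

\subsubsection{Preliminaries}

We use $X$ as the coordinate of the point $A+rX$. Then $U$ becomes $B(0,1)$, and
$\K$ becomes a set $\K'$ that contains $0$ and satisfies the conclusion of Lemma
\ref{avoid}, with the same $\delta$, for all radii at most $1$.

Let $Y$ be an $L\times M$ matrix whose columns form an orthonormal basis of $V$.
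Let $P$ consist of its first $M$ rows $P_1,\dots,P_M$, and $Q$ of its last $N$
rows $Q_1,\dots,Q_N$. For $X=(x_{ij})\in\R^H$ put
\[
f(X)=\det(P+XQ).
\]
By a \emph{derivative of $f$} we mean a partial derivative of any order,
including $f$ itself. The entries of $Y$ lie in $[-1,1]$, so $f$ is a polynomial
whose degree and coefficients are bounded in terms of $M$ and $N$. Hence there is
$C_1=C_1(M,N)\ge1$ such that, for every derivative $h$ of $f$ and all
$X,X_0\in B(0,1)$,
\begin{align}
|h(X)-h(X_0)|&\le C_1|X-X_0|,\label{lipschitz}\\
|h(X)-h(X_0)-\nabla h(X_0)\cdot(X-X_0)|&\le C_1|X-X_0|^2.\label{taylor}
\end{align}

For $0<c\le1$, say that $h$ is \emph{$c$-large} if $|h|\ge c$ throughout some
ball of radius $c$ that is centered on $\K'$ and contained in $B(0,1)$. This
property persists when $c$ is decreased.

\subsubsection{The proof}

\begin{proof}
\emph{Step 1. Some derivative of $f$ of order at most $M$ is $c_0$-large, where
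$c_0=2^{-L-1}/C_1$.}

The $i$th row of $P+XQ$ is $P_i+\sum_jx_{ij}Q_j$, so differentiating the
determinant with respect to $x_{ij}$ replaces that row by $Q_j$. Do this in
several distinct rows and then set $X=0$. In this way every $M\times M$ minor of
$Y$ is obtained as $\pm h(0)$ for a derivative $h$ of order at most $M$. There
are at most $2^L$ such minors, and by the Cauchy--Binet formula their squares add
up to $\det(Y^TY)=1$. So $|h(0)|\ge2^{-L}$ for one of these derivatives. By
\eqref{lipschitz}, $|h|\ge2^{-L-1}\ge c_0$ on $B(0,c_0)$.

\medskip
\noindent\emph{Step 2. Let $h$ be a derivative of $f$. If some
$\partial h/\partial x_{ij}$ is $c$-large, then $h$ is $c'$-large, where
$c'=\delta^2c^2/(4C_1)$.}

Let $B(X_0,c)$ be the ball provided by the hypothesis. Put $t=\delta c/(2C_1)$,
so that $t\le c$, and let
\[
\ell(X)=h(X_0)+\nabla h(X_0)\cdot(X-X_0).
\]
Since $|\nabla h(X_0)|\ge c$, the set $\cP=\{\ell=0\}$ is a hyperplane, and
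$|\ell|\ge c\delta t$ outside $\cP^{(\delta t)}$. By Lemma \ref{avoid},
$B(X_0,t)$ contains a ball of radius $\delta t$ that is centered on $\K'$ and
disjoint from $\cP^{(\delta t)}$. On this ball, by \eqref{taylor},
\[
|h|\ge c\delta t-C_1t^2=\tfrac12c\delta t=c'.
\]
As $c'\le\delta t$, the function $h$ is $c'$-large.

\medskip
\noindent\emph{Step 3. White's ball.}

By Step 1 and at most $M$ applications of Step 2, $f$ is $c$-large for some
$c=c(M,N,\delta)$. Put
\[
\eta=2^{-M}c,\qquad \alpha=(\eta/6)^L .
\]
Since $\alpha\le c$, there is a ball $W'\subset B(0,1)$ of radius $\alpha$,
centered on $\K'$, on which $|f|\ge c$. We take $W=A+rW'$.

Let $X\in W'$, $0<s\le\alpha$ and $g=G(X,s)$. Note that $s^{M/L}$ and $s^{N/L}$
are both at most $\eta/6$. The map $T:\R^L\to\R^M$, $T(\p,\q)=\p+X\q$, has norm
at most $2$, and its restriction to $V$ has matrix $P+XQ$ in the chosen
orthonormal basis. The $M$ singular values of this matrix are at most $2$ and
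their product is $|f(X)|\ge c$, so each is at least $\eta$. Thus $T$ maps $V$
onto $\R^M$, and $|T\bv|\ge\eta|\bv|$ for $\bv\in V$. It follows that
\[
|g\bv|\ge s^{-N/L}|T\bv|\ge|\bv|\qquad(\bv\in V),
\]
which is \eqref{expand}. Given $\z\in\R^L$, choose $\bv\in V$ with $T\bv=T\z$.
Then $|\bv|\le2|\z|/\eta$, and the first $M$ coordinates of $g(\z-\bv)$ vanish.
Hence
\[
|g\z-g\bv|\le s^{M/L}|\z-\bv|\le\frac\eta6\cdot\frac{3|\z|}{\eta}=\frac{|\z|}2,
\]
which is \eqref{contract}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
White's move depends only on Black's latest ball, and not on $\beta$ or on the
earlier play. Neither compactness nor condition (ii) of Definition
\ref{friendly} was used. The proof applies word for word to every closed set
satisfying the conclusion of Lemma \ref{avoid}, that is, to every hyperplane
diffuse set in the sense of \cite{BFKRW}. In that generality the result is due
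to \cite{BFS}.
\end{remark}

\section{Application to fractals and to the hyperplane game}\label{applications}

The two corollaries below are known. The results quoted in their proofs play no
part in the proof of Theorem \ref{main}.

Let $\phi_1,\dots,\phi_m$ be contracting similarities of $\R^H$. Their
\emph{attractor} is the unique nonempty compact set $\K$ with
$\K=\bigcup_i\phi_i(\K)$. The \emph{open set condition} asks for a nonempty open
set $O$ whose images $\phi_i(O)$ are disjoint subsets of $O$. The family is
\emph{irreducible} if it preserves no nonempty finite collection of proper affine
subspaces.

\begin{cor}[\cite{F2}]
If $\K$ is the attractor of an irreducible family satisfying the open set
condition, then $\K\cap\BA$ and $\K$ have the same Hausdorff dimension.
\end{cor}

\begin{proof}
The Hausdorff measure of dimension $\dim\K$, restricted to $\K$, is absolutely
friendly and has support $\K$ \cite[Theorem 2.3 and \S8]{KLW}. Every set that is
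winning on such a $\K$ has dimension $\dim\K$ \cite[Corollary 5.3]{F1}. Now apply
Theorem \ref{main}.
\end{proof}

\begin{cor}[\cite{BFS}]
The set $\BA$ is hyperplane absolute winning in the sense of \cite{BFKRW}.
\end{cor}

\begin{proof}
A measure is Ahlfors regular if, for some $d>0$, small balls of radius $r$
centered on its support have measure comparable to $r^d$. By
\cite[Proposition 11]{BNY}, a Borel subset of $\R^H$ is hyperplane absolute
winning if it meets the support of every nonzero, compactly supported, Ahlfors
regular measure that satisfies condition (i) of Definition \ref{friendly}. Such a
measure also satisfies (ii), so by Theorem \ref{main} its support meets the Borel
set $\BA$.
\end{proof}

\begin{thebibliography}{BFKRW}

\bibitem[BNY]{BNY} V.~Beresnevich, E.~Nesharim and L.~Yang,
\textsl{$\mathbf{Bad}(\mathbf{w})$ is hyperplane absolute winning},
Geom. Funct. Anal. 31 (2021), 1--33.

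\bibitem[BFKRW]{BFKRW} R.~Broderick, L.~Fishman, D.~Kleinbock, A.~Reich and
B.~Weiss, \textsl{The set of badly approximable vectors is strongly $C^1$
incompressible}, Math. Proc. Cambridge Philos. Soc. 153 (2012), 319--339.

\bibitem[BFS]{BFS} R.~Broderick, L.~Fishman and D.~Simmons,
\textsl{Badly approximable systems of affine forms and incompressibility on
fractals}, J. Number Theory 133 (2013), 2186--2205.

\bibitem[D]{D} S.~G.~Dani,
\textsl{Divergent trajectories of flows on homogeneous spaces and Diophantine
approximation}, J. Reine Angew. Math. 359 (1985), 55--89.

\bibitem[DFSU]{DFSU} T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski,
\textsl{A variational principle in the parametric geometry of numbers},
Adv. Math. 437 (2024), 109435.

\bibitem[ET]{ET} M.~Einsiedler and J.~Tseng,
\textsl{Badly approximable systems of affine forms, fractals, and Schmidt games},
J. Reine Angew. Math. 660 (2011), 83--97.

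\bibitem[EMM]{EMM} A.~Eskin, G.~Margulis and S.~Mozes,
\textsl{Upper bounds and asymptotics in a quantitative version of the Oppenheim
conjecture}, Ann. of Math. 147 (1998), 93--141.

\bibitem[F1]{F1} L.~Fishman, \textsl{Schmidt's game on fractals},
Israel J. Math. 171 (2009), 77--92.

\bibitem[F2]{F2} L.~Fishman,
\textsl{Schmidt's game, badly approximable linear forms and fractals},
arXiv:0809.2065 (2008).

\bibitem[FKMS]{FKMS} L.~Fishman, D.~Kleinbock, K.~Merrill and D.~Simmons,
\textsl{Intrinsic Diophantine approximation on manifolds: general theory},
Trans. Amer. Math. Soc. 370 (2018), 577--599.

\bibitem[Kh]{Kh} O.~Khalil,
\textsl{Bounded and divergent trajectories and expanding curves on homogeneous
spaces}, arXiv:1806.06832 (2018).

\bibitem[KLW]{KLW} D.~Kleinbock, E.~Lindenstrauss and B.~Weiss,
\textsl{On fractal measures and Diophantine approximation},
Selecta Math. 10 (2004), 479--523.

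\bibitem[KW1]{KW1} D.~Kleinbock and B.~Weiss,
\textsl{Badly approximable vectors on fractals},
Israel J. Math. 149 (2005), 137--170.

\bibitem[KW2]{KW2} D.~Kleinbock and B.~Weiss,
\textsl{Modified Schmidt games and a conjecture of Margulis},
J. Mod. Dyn. 7 (2013), 429--460.

\bibitem[KTV]{KTV} S.~Kristensen, R.~Thorn and S.~Velani,
\textsl{Diophantine approximation and badly approximable sets},
Adv. Math. 203 (2006), 132--169.

\bibitem[S1]{S1} W.~M.~Schmidt,
\textsl{On badly approximable numbers and certain games},
Trans. Amer. Math. Soc. 123 (1966), 178--199.

\bibitem[S2]{S2} W.~M.~Schmidt,
\textsl{Badly approximable systems of linear forms},
J. Number Theory 1 (1969), 139--154.

\bibitem[W]{W} C.~Wu,
\textsl{$\mathbf{Bad}(\mathbf{r};\mathbf{s})$ is hyperplane absolute winning},
arXiv:2609.22016 (2026).

\end{thebibliography}

\end{document}
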